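\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ul}{\underline}
\newcommand{\CH}{\underline{CH}_0}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Reg}{{\rm Reg}^{\le 1}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
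\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[$K$-groups for $\G_a$ and zero-cycles]
{$K$-groups of reciprocity functors for $\G_a$ and zero-cycles
over arbitrary function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In positive characteristic we compute the Ivorra--R\"ulling $K$-group
of $\G_a$ and an arbitrary family of reciprocity functors. As a consequence,
the vanishing theorem of R\"ulling and Yamazaki holds over imperfect
fields, and with any smooth connected commutative unipotent group in
place of $\G_a$. In characteristic zero that theorem needs a correction.
There we identify the $K$-group of $\G_a$ and the zero-cycles on a smooth
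projective variety with a coherent cohomology group, and we obtain the
exact condition for vanishing. In particular, Kahn's conjecture
$T(\G_a,A)=0$ for a non-zero abelian variety $A$ is true if and only if
the characteristic is positive.
\end{abstract}

\keywords{Reciprocity functor, $K$-group, zero-cycle, absolute differential form}
\maketitle

\section{Introduction}
Let $k$ be a perfect field of characteristic $p\ge 0$, and let $\sE_k$ be
the category of its finitely generated field extensions. To reciprocity
functors $\sM_1,\dots,\sM_n$ over $k$, Ivorra and R\"ulling \cite{IR}
attach a reciprocity functor $T(\sM_1,\dots,\sM_n)$, their $K$-group (see
\S\ref{sect:review}). The following reciprocity functors will concern us:
\begin{itemize}
\item[(i)] smooth commutative algebraic groups over $k$;
\item[(ii)] for $X$ smooth and projective over $k$, the functor $\CH(X)$
with values $CH_0(X_L)$ for $L\in\sE_k$, and the kernel $\CH(X)^0$ of
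$\CH(X)\to\CH(\Spec k_X)$, where $k_X=H^0(X,\sO_X)$;
\item[(iii)] the absolute differential forms $\Omega^q=\Omega^q_{-/\Z}$.
\end{itemize}
B.~Kahn conjectured that $T(\G_a,A)=0$ for every abelian variety $A$.
The main theorem of R\"ulling and Yamazaki \cite[Thm.~1.1]{RY} asserts that
\begin{equation}\label{eq:vanish}
T(\G_a,\CH(X)^0,\sM_1,\dots,\sM_n)(L)=0
\end{equation}
whenever $L\in\sE_k$ is perfect. For $p>0$ this covers only the finite
extensions of $k$, and all other fields are left open in
\cite[Rmk.~1.3]{RY}. For $p=0$ it covers every $L$, but in this case the
assertion turns out to be false. We decide in all cases whether the
vanishing holds.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective $k$-scheme of pure dimension $d$.
\begin{enumerate}
\item If $p>0$, then \eqref{eq:vanish} holds for every $L\in\sE_k$ and all
reciprocity functors $\sM_1,\dots,\sM_n$.
\item Let $p=0$ and $L\in\sE_k$. Then \eqref{eq:vanish} holds for all
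$n\ge0$ and all $\sM_1,\dots,\sM_n$ if and only if the natural map
\[
\kappa_L:H^d(X_L,\Omega^d_{X_L/\Z})\to H^d(X_L,\Omega^d_{X_L/L})
\]
is injective. This is the case for every $L\in\sE_k$ if and only if
$H^0(X,\Omega^i_{X/k})=0$ for all $i>0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:kahn}
Let $A\ne0$ be an abelian variety over $k$. The reciprocity functor
$T(\G_a,A)$ is zero if and only if $p>0$.
\end{cor}

Both parts of Theorem \ref{thm:main} come from computations of $K$-groups.
For $p>0$ we denote by $\pi_0(\sM)$ the quotient of $\sM(\bar k)$ by
algebraic equivalence (see \S\ref{sect:pi0} for the precise definition).
It is a discrete Galois module, and we put
\[
V(\sM):=\bigl(\bar k\otimes_\Z\pi_0(\sM)\bigr)^{\Gal(\bar k/k)}.
\]

\begin{thm}\label{thm:p}
Let $p>0$ and let $\sM_1,\dots,\sM_n$ be any reciprocity functors.
\begin{enumerate}
\item There is a canonical isomorphism of reciprocity functors
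\[
T(\G_a,\sM_1,\dots,\sM_n)\cong
\G_a\otimes_kV(\sM_1)\otimes_k\dots\otimes_kV(\sM_n).
\]
\item Let $G\ne0$ be a smooth connected commutative unipotent group.
Then $T(G,\sM_1,\dots,\sM_n)=0$ if and only if $\pi_0(\sM_i)$ is
$p$-divisible for some $i$.
\item The group $\pi_0(\sM)$ is $p$-divisible if $\sM$ is a smooth
connected commutative algebraic group, and also if $\sM=\CH(X)^0$. Here $X$
may be any proper $k$-scheme for which this functor is defined in
\cite[Thm.~2.6]{RY}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:0}
Let $p=0$ and let $X$ be as in Theorem \ref{thm:main}. For all $r\ge0$ and
$L\in\sE_k$ the cycle class induces an isomorphism
\begin{gather*}
T(\G_a,\CH(X),\G_m^{\times r})(L)\xrightarrow{\ \sim\ }
H^d(X_L,\Omega^{d+r}_{X_L/\Z}),\\
a\otimes\zeta\otimes b_1\otimes\dots\otimes b_r\mapsto
a\,{\rm cl}(\zeta)\wedge\dlog b_1\wedge\dots\wedge\dlog b_r .
\end{gather*}
\end{thm}

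\begin{rmk}
\begin{enumerate}
\item For an elliptic curve $A$ over $k=\Q$, Theorem \ref{thm:0} gives
$T(\G_a,A)(L)\cong\Omega^1_{L/\Q}$. In \S\ref{sect:counter} we give a
direct counterexample to the characteristic zero case of \cite{RY} and
locate the faulty step. That case is also used in the proof of
\cite[Cor.~5.8(2)]{RSY}. The case $p>0$ of \cite{RY} is not affected.
\item Let $p>0$ and $r\ge1$. The introduction of \cite{IR} leaves open whether
the surjection $\Omega^r/B_\infty\to T(\G_a,\G_m^{\times r})$ constructed
there is bijective. It is not: the target is zero by Theorem \ref{thm:p},
whereas $\dlog t_1\wedge\dots\wedge\dlog t_r$ is fixed by the Cartier
operator and so does not lie in $B_\infty$. Theorem \ref{thm:p} also
removes the hypothesis $p\ne2$ from the vanishing of
$T(\G_a,\G_a,\sM_1,\dots,\sM_n)$ in \cite[5.5.1]{IR}.
\item For $X=\Spec k$, Theorem \ref{thm:0} is \cite[5.4.7]{IR}, which we
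use. Hiranouchi \cite{H} treats $\G_a$ and zero-cycles on a curve over a
perfect field, for a differently defined $K$-group of Somekawa type.
\item Theorem \ref{thm:p} depends on the filtration by local symbols used
in \cite{IR} and \cite{RY}. We make no such claim for the tensor products
of modulus presheaves computed in \cite{RSY} and \cite{HS}.
\end{enumerate}
\end{rmk}

The main step for $p>0$ is a rigidity statement on curves, proved in
\S\ref{sect:curves}. It replaces the local computations of \cite{RY},
which need perfect residue fields, by an interpolation with additive
polynomials. Theorem \ref{thm:p} is deduced in \S\ref{sect:general}.
We prove Theorem \ref{thm:0} in \S\ref{sect:zero}, and
Theorem \ref{thm:main} and its corollary in \S\ref{sect:end}.

\section{Background on reciprocity functors}\label{sect:review}

\subsection{Generalities}
We refer to \cite[\S1]{IR} for the following. The objects of $\Reg$ are the
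regular $k$-schemes of dimension at most one that are separated and of finite
type over a field in $\sE_k$. A reciprocity functor $\sM$ is a Nisnevich
sheaf with transfers on $\Reg$ with two properties. First, for connected $S$
with function field $K$, the group $\sM(K)$ is the union of the groups
$\sM(U)$, where $U$ runs over the dense open subsets of $S$. Second, every
section on a curve has a modulus (\S\ref{sect:modulus}). By the first
property and restriction to $0\in\A^1_L$,
\begin{equation}\label{eq:inj}
\sM(L)\to\sM(L(t))\quad\text{is injective.}
\end{equation}

We write $m(x)$ for the pull-back of a section $m$ to a point $x$, and we
omit pull-backs along field extensions from the notation. For an arbitrary
field $E\supset k$ put $\sM(E)=\varinjlim\sM(L)$, where $L\subset E$ runs
over the finitely generated subextensions. For a finite extension $L'/L$,
pull-back followed by $\Tr_{L'/L}$ is multiplication by $[L':L]$. If $\iota$
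is a $k$-embedding of $L$ into an algebraically closed field, then
\begin{equation}\label{eq:mackey}
\iota^*\Tr_{L'/L}(m)=[L':L]_{\rm insep}\sum_{\iota'|_L=\iota}\iota'^*m .
\end{equation}
For a finite flat morphism of curves $S'\to S$ and a closed point $x\in S$,
\begin{equation}\label{eq:sp}
(\Tr_{S'/S}m)(x)=\sum_{x'\mapsto x}e(x'/x)\Tr_{x'/x}m(x').
\end{equation}

\subsection{Modulus and local symbol}\label{sect:modulus}
Let $C\in\Reg$ be a connected projective curve, let $L=H^0(C,\sO_C)$, and
let $U\subset C$ be a dense open subset. An effective divisor
$\fm=\sum\rho_xx$ with support $C\setminus U$ is a {\em modulus} of
$m\in\sM(U)$ if
\[
\sum_{x\in U}v_x(f)\Tr_{x/L}m(x)=0
\quad\text{for all $f\in L(C)^\times$ with $f\equiv1\bmod\fm$.}
\]
Any larger divisor is then a modulus of the corresponding restriction of
$m$. The local symbols $(-,-)_x:\sM(L(C))\times L(C)^\times\to\sM(L)$ are
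characterized by three properties: they are continuous homomorphisms in the
second variable; $(m,f)_x=v_x(f)\Tr_{x/L}m(x)$ if $m$ is regular at $x$;
and $\sum_x(m,f)_x=0$. For $\rho\ge1$ one puts
\[
\Fil^\rho_x\sM=\{m\mid (m,f)_x=0\text{ whenever }v_x(f-1)\ge\rho\}.
\]
By weak approximation, $\fm$ is a modulus of $m\in\sM(U)$ if and only if
$m\in\Fil_x^{\rho_x}\sM$ for all $x\notin U$. Weak approximation also shows,
for distinct closed points $x_0,x_1\in U$ and $\rho\ge1$, that
\begin{equation}\label{eq:factor}
f\equiv1\bmod\fm\ \Longrightarrow\
f=f_0f_1\ \text{ with }\ f_i\equiv1\bmod(\fm+\rho x_i).
\end{equation}

\subsection{$K$-groups}\label{sect:K}
A multi-additive map of sheaves from $\sM_1\times\dots\times\sM_n$ to a
reciprocity functor is {\em multilinear} if it satisfies the projection
formula for traces in each variable, and maps
$\Fil^\rho_x\times\dots\times\Fil^\rho_x$ to $\Fil^\rho_x$ for all $C$, $x$
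and $\rho\ge1$. The $K$-group $T=T(\sM_1,\dots,\sM_n)$ is the target of the
universal multilinear map $(m_i)\mapsto m_1\otimes\dots\otimes m_n$
\cite[4.2.4]{IR}. We use the following properties
(cf.\ \cite[\S2.4, Rmk.~2.8]{RY}).
\begin{itemize}
\item[(i)] The traces $\Tr_{L'/L}(m_1\otimes\dots\otimes m_n)$, with $L'/L$
finite and $m_i\in\sM_i(L')$, generate $T(L)$.
\item[(ii)] A common modulus of sections $m_i\in\sM_i(U)$ is a modulus of
$m_1\otimes\dots\otimes m_n$. This follows from \S\ref{sect:modulus}.
\item[(iii)] Let $L\in\sE_k$ be perfect and fix $m_i\in\sM_i(L)$ for some of
the indices $i$. Then the symbol is multilinear over the base field $L$ in
the other variables. It therefore factors through their $K$-group formed
over $L$.
\end{itemize}
We abbreviate $\ul\sM=(\sM_1,\dots,\sM_n)$ and
$\ul m=m_1\otimes\dots\otimes m_n$.

\subsection{Unipotent groups}\label{sect:unip}
Unipotent groups are assumed smooth, connected and commutative. Since $k$ is
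perfect, a unipotent group $G\ne0$ fits into an exact sequence
\begin{equation}\label{eq:dev}
0\to G'\to G\to\G_a\to0
\end{equation}
with $G'$ unipotent. Torsors under $G'$ over affine schemes are trivial, so
$G\to\G_a$ has a section $\sigma:\A^1\to G$ as a morphism of schemes.
By induction on $\dim G$, the trace $G(L')\to G(L)$ is surjective for every
finite separable extension $L'/L$.

\section{Case of curves in positive characteristic}\label{sect:curves}

In this section and the next, $p>0$ and $G$ is a unipotent group. For
$m,m'\in\sM(L)$ we write $m\sim m'$ if $m-m'$ lies in the subgroup generated
by the elements $\mu(x)-\mu(y)$, where $U$ is a smooth geometrically
connected curve over $L$, $\mu\in\sM(U)$ and $x,y\in U(L)$. This relation is
preserved by field extensions.

\begin{prop}\label{prop:rigid}
Let $L\in\sE_k$, $a\in G(L)$ and $m_i\in\sM_i(L)$. If $m_i\sim0$ for some
$i$, then $a\otimes\ul m=0$ in $T(G,\ul\sM)(L)$.
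\end{prop}

We need two lemmas. The first says that Frobenius and constant scalars do not
increase a modulus. For the role of Frobenius in moduli of maps to unipotent
groups, compare \cite{KR}.

\begin{lem}\label{lem:frob}
Let $C$ and $L$ be as in \S\ref{sect:modulus}, let $g\in L(C)$ be
non-constant, and let $N\infty$ be a modulus of $\sigma\in G(\A^1_L)$. Then
$Ng^*(\infty)$ is a modulus of $\sigma(cg^{p^j})$ for all $c\in L^\times$
and $j\ge0$.
\end{lem}
\begin{proof}
Regard $w=cg^{p^j}$ as a finite morphism $C\to\PP^1_L$. If
$f\equiv1\bmod Ng^*(\infty)$, then $\Nm_g(f)\equiv1\bmod N\infty$. The norm
from $L(t)$ to $L(t^p)$ is the $p$-th power map, and it sends
$1+t^{-N}L[[t^{-1}]]$ into $1+t^{-pN}L[[t^{-p}]]$. Multiplication by $c$ is
an automorphism of $\PP^1_L$ fixing $\infty$. Hence
$\Nm_w(f)\equiv1\bmod N\infty$, and
\[
\sum_{g(z)\ne\infty}v_z(f)\Tr_{z/L}\sigma(w(z))
=\sum_{u\in\A^1_L}v_u(\Nm_wf)\Tr_{u/L}\sigma(u)=0.\qedhere
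\]
\end{proof}

\begin{lem}\label{lem:interp}
Let $L\in\sE_k$ be infinite. Let $U$ be a smooth geometrically connected
affine curve over $L$ with regular compactification $C$, and let
$x,y\in U(L)$ be distinct. Let $g\in\G_a(U)$ be non-constant with
$g(x)=g(y)=1$, and let $\fm$ be a modulus of $g$. Then there are a function
$f\equiv1\bmod\fm$, an effective divisor $Z$ on $U$, and an additive
polynomial $\phi\in L[t]$ such that
\[
\Div(f)=x+Z-(\deg Z+1)y,\qquad\phi(1)=1,\qquad
\phi(g(z))=0\ \text{ for all }z\in|Z|.
\]
\end{lem}
\begin{proof}
The projective curve $C_{\bar L}$ is integral, although it may be singular
outside $U_{\bar L}$. Choose $e\ge1$ so large that $H^1$ vanishes for all
line bundles on $C_{\bar L}$ of degree at least $e-\deg\fm$. Put
\[
l=pe,\qquad s=l-e,\qquad D=(l+1)y .
\]
Let $\Lambda$ be the affine space over $L$ of functions
$f\in1+H^0(C,\sO(D-\fm))$ with $f(x)=0$. Every $f\in\Lambda(\bar L)$ is a
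unit along $C\setminus U$. Thus $Z_f:=\Div(f)+D-x$ is an effective divisor
of degree $l$ on $U_{\bar L}$.

{\em 1st step: choice of $f$.}
Let $(z_1,\dots,z_s)\in U(\bar L)^s$ and $Q=z_1+\dots+z_s$. The divisor
$D-\fm-x-Q$ has degree $e-\deg\fm$, so the map
\[
H^0(C_{\bar L},\sO(D-\fm))\to H^0(\sO(D)|_{x+Q})
\]
is surjective. Hence $\Lambda$ is non-empty, and the condition $Z_f\ge Q$
defines an affine subspace of codimension $s$ in $\Lambda_{\bar L}$. Put
\[
B=\bigcup_{(c_i)\in\F_p^s}
\Bigl\{(z_i)\in U_{\bar L}^s\Bigm|\sum_ic_ig(z_i)=1\Bigr\}.
\]
As $g$ is non-constant, $B$ is closed of dimension less than $s$. So the
variety of pairs $(f,(z_i))\in\Lambda_{\bar L}\times B$ with
$Z_f\ge\sum z_i$ has dimension less than $\dim\Lambda$. Since $L$ is
infinite, there is an $f\in\Lambda(L)$ outside its projection to
$\Lambda_{\bar L}$. Put $Z=Z_f$ and write $Z_{\bar L}=z_1+\dots+z_l$, with
repetitions allowed.

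{\em 2nd step: the $\F_p$-span $W\subset\bar L$ of the $g(z_i)$ does not
contain $1$.}
Because $\fm$ is a modulus of $g$, we have
$g(x)+\sum_ig(z_i)-(l+1)g(y)=0$. As $p$ divides $l$, this reads
\begin{equation}\label{eq:sum}
g(z_1)+\dots+g(z_l)=0 .
\end{equation}
Suppose that $\sum_{i=1}^lc_ig(z_i)=1$ with $c_i\in\F_p$. Some $c\in\F_p$
occurs at least $l/p=e$ times among the $c_i$. Subtracting $c$ times
\eqref{eq:sum}, we get a relation of the same form with at most $s$ non-zero
coefficients. This contradicts the choice of $f$.

{\em 3rd step: choice of $\phi$.}
The polynomial $\prod_{w\in W}(t-w)/(1-w)$ is additive, vanishes on $W$, and
takes the value $1$ at $1$. Its coefficients are purely inseparable over
$L$, because $W$ is stable under $\Aut(\bar L/L)$. We take for $\phi$ its
$p^j$-th power with $j$ large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}
We use induction on $\dim G$, for all $L$ at once. The case $G=0$ is
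trivial. By \eqref{eq:inj} we may assume that $L$ is infinite. We may also
assume that $m_1=\mu(x)-\mu(y)$ with $\mu\in\sM_1(U)$, $U$ affine and
$x\ne y$. After subtracting a constant from $\mu$, we have $\mu(y)=0$.
Write $\ul m'=m_2\otimes\dots\otimes m_n$.

Take $G'$ and $\sigma$ as in \S\ref{sect:unip}, and a modulus $N\infty$ of
$\sigma\in G(\A^1_L)$. Choose a non-constant $g\in\sO(U)$ with
$g(x)=g(y)=1$. Then choose a common modulus $\fm$ of $g$ and $\mu$ with
$\fm\ge Ng^*(\infty)$, and let $f$, $Z$, $\phi$ be given by
Lemma \ref{lem:interp}. Let $\bar a\in L$ be the image of $a$ in $\G_a(L)$.
Write $\bar a\,\phi(t)=\sum_jc_jt^{p^j}$, omitting zero terms, and put
\[
h=\sum_j\sigma(c_jg^{p^j})\in G(U).
\]
By Lemma \ref{lem:frob}, $\fm$ is a modulus of $h$, even though $\phi$ was
chosen after $\fm$. We apply \S\ref{sect:K}(ii) to $h\otimes\mu\otimes\ul m'$
and $f$. Since $\mu(y)=0$, we obtain
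\[
h(x)\otimes m_1\otimes\ul m'
+\sum_{z\in|Z|}v_z(Z)\Tr_{z/L}\bigl(h(z)\otimes\mu(z)\otimes\ul m'\bigr)=0 .
\]
The image of $h$ in $\G_a(U)$ is $\bar a\,\phi(g)$. For $z\in|Z|$ we
therefore have $h(z)\in G'(z)$. Moreover $\mu(z)=\mu(z)-\mu(y)\sim0$ over
the residue field of $z$. By induction, every term of the sum vanishes.
Likewise $h(x)-a\in G'(L)$, so by induction the first term equals
$a\otimes\ul m$. Hence $a\otimes\ul m=0$.
\qed

\section{General case in positive characteristic}\label{sect:general}

Let $U$ be a smooth geometrically connected curve over $L\in\sE_k$. Its
generic point defines a rational point of $U_{L(U)}$. Hence, for
$\mu\in\sM(U)$ and $u\in U(L)$,
\begin{equation}\label{eq:diag}
\mu\sim\mu(u)\quad\text{in }\sM(L(U)).
\end{equation}

\begin{lem}\label{lem:const}
For every $m\in\sM(L)$ there are a finite separable extension $L'/L$, a
subfield $k'\subset L'$ finite over $k$, and $m_0\in\sM(k')$ such that
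$m\sim m_0$ in $\sM(L')$.
\end{lem}
\begin{proof}
We use induction on the transcendence degree $e$ of $L/k$. The case $e=0$ is
trivial. Otherwise choose a separating transcendence basis $t_1,\dots,t_e$,
and let $L_0$ be the algebraic closure of $k(t_1,\dots,t_{e-1})$ in $L$.
Then $L=L_0(U)$ for a smooth geometrically connected curve $U$ over $L_0$,
and we may assume $m\in\sM(U)$. There is a point $u\in U(L_1)$ with
$L_1/L_0$ finite separable. By induction we may enlarge $L_1$, keeping it
finite separable, so that $m(u)\sim m_0$ in $\sM(L_1)$ for some
$m_0\in\sM(k')$. Now take $L'=L_1(U)$ and use \eqref{eq:diag}.
\end{proof}

\subsection{The group $\pi_0$}\label{sect:pi0}
Fix an algebraically closed field $\K\supset\bar k$ of infinite
transcendence degree over $k$. By analogy with the functor $\pi_0$ for
sheaves with transfers in \cite{AB}, we put
\[
\pi_0(\sM)=\varinjlim_{L\subset\K}\ \sM(L)/{\sim},
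\]
and we write $[m]$ for the class of $m$. By Lemma \ref{lem:const}, the map
$\sM(\bar k)\to\pi_0(\sM)$ is surjective. Thus $\Aut(\K/k)$ acts on
$\pi_0(\sM)$ through $\Gal(\bar k/k)$, with open stabilizers. Galois descent
gives $\bar k\otimes_\Z\pi_0(\sM)=\bar k\otimes_kV(\sM)$.

\begin{lem}\label{lem:gen}
Let $L\subset\K$ be finitely generated over $k$.
\begin{enumerate}
\item A symbol $a\otimes\ul m\in T(G,\ul\sM)(L)$ depends only on $a$ and
the classes $[m_i]$.
\item The group $T(G,\ul\sM)(L)$ is generated by the elements
$\Tr_{Lk'/L}(a\otimes\ul m)$, where $k'/k$ is finite Galois, $a\in G(Lk')$
and $m_i\in\sM_i(k')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L'/L$ be finite separable. As in \cite[Lem.~2.9]{RY}, the surjectivity
of the trace (\S\ref{sect:unip}) and the projection formula give
\begin{equation}\label{eq:up}
a\otimes\ul m=\Tr_{L'/L}(a'\otimes\ul m)\quad\text{for some }a'\in G(L').
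\end{equation}

(1) Suppose that $[m_1]=0$. We have to show that $a\otimes\ul m=0$ for all
$a$. By \eqref{eq:up} and \eqref{eq:inj}, we may replace $L$ by any finitely
generated separable extension. By Lemma \ref{lem:const} and
Proposition \ref{prop:rigid}, we may therefore assume $m_1\in\sM_1(k')$ with
$k'\subset L$ finite over $k$. Then $m_1\sim0$ over some finitely generated
extension $K$ of $k'$. As $k'$ is perfect, the residue field $L'$ of a
generic point of $\Spec(L\otimes_{k'}K)$ is separable over $L$. We have
$m_1\sim0$ over $L'$, so Proposition \ref{prop:rigid} applies.

(2) Start from a generator $\Tr_{L'/L}(a\otimes\ul m)$ as in
\S\ref{sect:K}(i). By \eqref{eq:up}, Lemma \ref{lem:const} and (1), we may
assume that $m_i\in\sM_i(k')$ for all $i$, with $k'\subset L'$ finite Galois
over $k$. Now apply the projection formula to $L'/Lk'$.
\end{proof}

\begin{lem}\label{lem:eps}
There is a morphism of reciprocity functors
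$\epsilon:\sM\to\G_a\otimes_kV(\sM)$ such that
\begin{equation}\label{eq:eps}
(\iota\otimes1)\epsilon(m)=1\otimes[\iota^*m]
\quad\text{in }\K\otimes_kV(\sM)=\K\otimes_\Z\pi_0(\sM)
\end{equation}
for all $m\in\sM(L)$ and all $k$-embeddings $\iota:L\to\K$. Moreover
$\epsilon(m)\in k_L\otimes_kV(\sM)$, where $k_L$ is the algebraic closure of
$k$ in $L$.
\end{lem}
\begin{proof}
The element $1\otimes[\iota^*m]\in\bar k\otimes_kV(\sM)$ is fixed by
$\Aut(\K/\iota L)$, and this group maps onto $\Gal(\bar k/\iota k_L)$. So
\eqref{eq:eps} defines $\epsilon(m)\in k_L\otimes_kV(\sM)$. It does not
depend on $\iota$, since all embeddings are conjugate under $\Aut(\K/k)$.
It commutes with field extensions, and with traces by \eqref{eq:mackey}.

Let $S\in\Reg$ be a connected curve with function field $K$. Then
$k_K\subset\sO(S)$, so $\epsilon$ maps $\sM(S)$ to $\sO(S)\otimes_kV(\sM)$.
It remains to show that $\epsilon(m)(x)=\epsilon(m(x))$ for $m\in\sM(S)$ and
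a closed point $x$. Let $S$ be of finite type over $L_0\in\sE_k$. By
normalizing a component of $(S_{\bar L_0})_{\rm red}$, we find a finite
extension $L_1/L_0$, a smooth geometrically connected curve $U$ over $L_1$,
a dominant morphism $U\to S$, and $u\in U(L_1)$ above $x$. By
\eqref{eq:diag}, the pull-back of $\epsilon(m)$ to $U$ is the constant
$\epsilon(m(x))\in L_1\otimes_kV(\sM)$. Evaluating at $u$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:p}}
(1) Put $V=V(\sM_1)\otimes_k\dots\otimes_kV(\sM_n)$. The map
$(a,m_1,\dots,m_n)\mapsto a\,\epsilon(m_1)\cdots\epsilon(m_n)$ to
$\G_a\otimes_kV$ commutes with pull-backs and satisfies the projection
formula. On a projective curve $C$, the $\epsilon(m_i)$ have coefficients in
$H^0(C,\sO_C)$, and the local symbol of $\G_a$ is linear over this field.
Hence the map also respects the filtrations, and it induces
\[
\Phi:T(\G_a,\ul\sM)\to\G_a\otimes_kV .
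\]

Fix $L\subset\K$. For $k'/k$ finite Galois, let $\Pi_i\subset\pi_0(\sM_i)$
be the image of $\sM_i(k')$. The group $\Delta=\Gal(Lk'/L)$ acts
semilinearly on
\[
W_{k'}=Lk'\otimes_\Z\Pi_1\otimes_\Z\dots\otimes_\Z\Pi_n .
\]
By Lemma \ref{lem:gen}(1), the formula $\Tr_{Lk'/L}(a\otimes\ul m)$ defines
a $\Delta$-invariant homomorphism $\beta:W_{k'}\to T(\G_a,\ul\sM)(L)$. By
Hilbert's Theorem 90, $N_\Delta=\sum_{\delta\in\Delta}\delta$ identifies the
coinvariants of $W_{k'}$ with its invariants. So
$\beta=\Psi_{k'}\circ N_\Delta$ for a unique homomorphism $\Psi_{k'}$ on
$W_{k'}^\Delta$.

The maps $\Psi_{k'}$ are compatible with enlarging $k'$ to $k''$. Indeed, if
$c\in Lk''$ has trace $1$ in $Lk'$, then replacing $w\in W_{k'}$ by
$cw\in W_{k''}$ changes neither $\beta(w)$ nor the image of $N_\Delta(w)$.
In the limit we obtain
\[
\Psi:L\otimes_kV=(L\bar k\otimes_kV)^{\Gal(L\bar k/L)}\to T(\G_a,\ul\sM)(L).
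\]
It is surjective by Lemma \ref{lem:gen}(2). Since $\Phi$ commutes with
traces, \eqref{eq:eps} shows that $\Phi\Psi={\rm id}$. Thus $\Phi$ is
bijective on fields, and so it is injective on curves. It is also surjective
on curves. To see this, apply the above to $L=k$ and write $v\in V$ as a sum
of elements $\Phi\Tr_{k'/k}(c\otimes\ul m)$. For $a\in\sO(S)$, the section
$av$ is then the corresponding sum of the elements
$\Phi\Tr_{S_{k'}/S}(ac\otimes\ul m)$.

(2) Suppose that $\pi_0(\sM_1)$ is $p$-divisible, and let $q$ be a power of
$p$ that kills $G$. For $m_1\in\sM_1(L)$ we have $[m_1]=q[m_1']$ with
$m_1'\in\sM_1(k')$ and $k'/k$ finite. By \eqref{eq:up} for $Lk'/L$ and
Lemma \ref{lem:gen}(1), all symbols vanish. Hence $T(G,\ul\sM)=0$.
Conversely, \eqref{eq:dev} and \S\ref{sect:K}(i) give surjections
$T(G,\ul\sM)(L)\to T(\G_a,\ul\sM)(L)$. So if $T(G,\ul\sM)=0$, then
$V(\sM_i)=0$ for some $i$ by (1). This means that $\pi_0(\sM_i)/p=0$.

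(3) Recall that $\pi_0(\sM)$ is a quotient of $\sM(\bar k)$. If $\sM$ is a
smooth connected group, then any two $\bar k$-points lie on an irreducible
curve, and normalizing this curve shows that $\pi_0(\sM)=0$. If
$\sM=\CH(X)^0$, then $\sM(\bar k)$ is divisible. Indeed, two points in the
same connected component of $X_{\bar k}$ are joined by a chain of
irreducible proper curves, so $\sM(\bar k)$ is generated by images of
Jacobians.
\qed

\section{Case of characteristic zero}\label{sect:zero}

In this section $p=0$, and differential forms are absolute unless a base is
indicated. We detect zero-cycles by differential forms, an idea that goes
back to Mumford \cite{Mu}.

Let $P$ be a graded right $\Omega^*_k$-module. For $S\in\Reg$, let
$\sH_P^q(S)$ be the group of sections of degree $q$ of the quasi-coherent
sheaf $P\otimes_{\Omega^*_k}\Omega^*_S$. If $ds_1,\dots,ds_e$ is a basis of
$\Omega^1_{S/k}$, then this sheaf is
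\begin{equation}\label{eq:free}
\bigoplus_{J\subset\{1,\dots,e\}}(P\otimes_k\sO_S)\,ds_J ,
\end{equation}
where $ds_J=\bigwedge_{j\in J}ds_j$. In particular it is always locally
free.

\begin{lem}\label{lem:H}
The sheaf $\sH_P^q$ is a reciprocity functor. Let $c:\sM\to\sH^q_P$ be a
morphism of reciprocity functors, and assume that $\sM(S)=\sM(k(S))$ for all
connected $S$. Then there is a morphism
$T(\G_a,\sM,\G_m^{\times r})\to\sH_P^{q+r}$ with
\[
a\otimes m\otimes b_1\otimes\dots\otimes b_r\mapsto
a\,c(m)\wedge\dlog b_1\wedge\dots\wedge\dlog b_r .
\]
\end{lem}
\begin{proof}
Each $\Omega^j$ is a reciprocity functor, with local symbol
$\pm{\rm Res}_x(\omega\wedge\dlog f)$ \cite[\S2]{IR}. Its pull-backs and
traces are $\Omega^*_k$-linear, so they make $\sH^q_P$ a sheaf with
transfers. The first property in the definition of a reciprocity functor
follows from \eqref{eq:free}. On an affine curve every section is a finite
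sum $\sum u_i\otimes\omega_i$, so it has a modulus. The case of a projective
curve follows from this by \eqref{eq:factor}.

The given formula commutes with pull-backs and satisfies the projection
formula. To check the condition on filtrations, let $t$ be a local parameter
at $x$. In characteristic zero, $\Fil^\rho_x\G_a=t^{1-\rho}\sO_{C,x}$. If
$v_x(f-1)\ge\rho$, then $\dlog f\in t^\rho\Omega^1_{C,x}(\log x)$. By
assumption, $c(m)=\sum u_i\otimes\omega_i$ with $\omega_i$ regular at $x$.
For $a\in\Fil^\rho_x\G_a$, the form
\[
a\,\omega_i\wedge\dlog b_1\wedge\dots\wedge\dlog b_r\wedge\dlog f
\]
therefore lies in $t\,\Omega^*_{C,x}(\log x)\subset\Omega^*_{C,x}$, and its
residue is zero.
\end{proof}

\subsection{A counterexample}\label{sect:counter}
Let $A\ne0$ be an abelian variety and let
$0\ne\omega\in H^0(A,\Omega^1_{A/k})$. For $P=k$ we have
$\sH^1_P=\Omega^1_{-/k}$. The map $x\mapsto x^*\omega$ from $A$ to
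$\Omega^1_{-/k}$ is additive because $\omega$ is invariant. It commutes with
pull-backs, and hence with traces by \eqref{eq:mackey}. Lemma \ref{lem:H}
gives a morphism
\[
T(\G_a,A)\to\Omega^1_{-/k},\qquad a\otimes x\mapsto a\,x^*\omega .
\]
If $\eta$ is the generic point of $A$, it sends $1\otimes\eta$ to $\omega$.
Thus $T(\G_a,A)(k(A))\ne0$.

This contradicts \cite[Cor.~1.2]{RY} and, for an elliptic curve,
\cite[Thm.~1.1]{RY}. The gap is in the fourth case of \cite[\S3]{RY}, where
a unit $f$ is written as a $p$-th power times a principal unit. For $p=0$
this does not remove the constant term $f(x)$, whose local symbol need not
vanish.

\subsection{The cycle class}
Let $X$ be as in Theorem \ref{thm:0}. From now on take
$P=H^d(X,\Omega^*_X)$ and write $\sH^q=\sH^q_P$. In the situation of
\eqref{eq:free}, the sheaf $\Omega^*_{X\times S}$ is the direct sum of the
sheaves ${\rm pr}_X^*\Omega^*_X\wedge ds_J$. Hence, for affine $S$,
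\[
\sH^q(S)=H^d(X\times S,\Omega^q_{X\times S}).
\]
The graph of a $k$-morphism $x:S\to X$ is a regular immersion of codimension
$d$. Its fundamental class in local cohomology is given, in terms of local
equations $u_1,\dots,u_d$, by the generalized fraction
$[\,du_1\wedge\dots\wedge du_d\,/\,u_1,\dots,u_d\,]$. The image
${\rm cl}(x)\in\sH^d(S)$ of this class commutes with arbitrary pull-back in
$S$.

To an elementary correspondence from $S$ to $X$ with normalization $S'$ we
assign $\Tr_{S'/S}{\rm cl}(S'\to X)$. By \eqref{eq:mackey} and
\eqref{eq:sp}, this defines a morphism $\Z_{\rm tr}(X)\to\sH^d$ of
presheaves with transfers on $\Reg$. As $X$ is proper,
$\Z_{\rm tr}(X)(S)=Z_0(X_{k(S)})$ for connected $S$, and $\CH(X)$ is the
quotient of $\Z_{\rm tr}(X)$ by rational equivalence \cite[2.2]{HK}. The
modulus condition for $\sH^d$ on projective curves shows that rational
equivalence is killed. So we obtain ${\rm cl}:\CH(X)\to\sH^d$, and
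Lemma \ref{lem:H} gives the map of Theorem \ref{thm:0}:
\[
\Phi:T:=T(\G_a,\CH(X),\G_m^{\times r})\to\sH^{d+r}.
\]

\subsection{A dual formulation}\label{sect:dual}
Fix $L$ and put $E=\bar L$. Both $T$ and $\sH^{d+r}$ take values in
$\Q$-vector spaces. By \eqref{eq:mackey}, their values at $L$ are the Galois
invariants of their values at $E$. It thus suffices to prove that $\Phi$ is
bijective on $E$.

By \cite[5.4.7]{IR}, the map
$a\dlog b_1\wedge\dots\wedge\dlog b_r\mapsto a\otimes b_1\otimes\dots\otimes b_r$
is an isomorphism from $\Omega^r$ to $T(\G_a,\G_m^{\times r})$ on fields.
Together with \S\ref{sect:K}(i) and (iii), this gives a surjection
\[
\theta:\bigoplus_{x\in X(E)}\Omega^r_E\to T(E),
\]
which sends $a\dlog b_1\wedge\dots\wedge\dlog b_r$ in the summand at $x$ to
$a\otimes x\otimes b_1\otimes\dots\otimes b_r$. The composite $\Phi\theta$
is $E$-linear. Let $R$ be the largest $E$-subspace contained in
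$\ker\theta$. We call a family $\nu=(\nu_x)_{x\in X(E)}$ of linear forms on
$\Omega^r_E$ {\em admissible} if it annihilates $R$.

Let $j:C\to X_E$ be a morphism from a smooth projective connected $E$-curve,
and let $\fm=\sum\rho_ww$ be an effective divisor on $C$. Let $a$ be a
regular function and let $b_1,\dots,b_r$ be units on $C\setminus|\fm|$, with
$v_w(a)>-\rho_w$ for $w\in|\fm|$. Then $\fm$ is a modulus of the $b_i$, of
the class of $j$, and of every scalar multiple of $a$. By
\S\ref{sect:K}(ii), every admissible $\nu$ satisfies
\begin{equation}\label{eq:adm}
\sum_{w\notin|\fm|}v_w(f)\,a(w)\,
\nu_{j(w)}\bigl(\dlog b_1(w)\wedge\dots\wedge\dlog b_r(w)\bigr)=0
\quad\text{if }f\equiv1\bmod\fm .
\end{equation}

Let $U\subset X_E$ be open, and let $\psi:\Omega^{d+r}_U\to\Omega^d_{U/E}$
be $\sO_U$-linear. For $x\in U(E)$ and $\beta\in\Omega^r_E$, define
$\nu^\psi_x(\beta)\in E$ by the following equation in the fibre at $x$:
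\[
\psi(du_1\wedge\dots\wedge du_d\wedge\beta)
=\nu^\psi_x(\beta)\,du_1\wedge\dots\wedge du_d .
\]
Here $u_1,\dots,u_d$ are local parameters at $x$, and the result does not
depend on them. By Serre duality, which extends to quasi-coherent sheaves by
passage to the limit, the $E$-dual of $H^d(X_E,\Omega^{d+r}_{X_E})$ is
$\Hom(\Omega^{d+r}_{X_E},\Omega^d_{X_E/E})$. The trace of the class of a
point is $1$, up to a universal sign. So the transpose of $\Phi\theta$ is
$\psi\mapsto\pm\nu^\psi$.

\begin{prop}\label{prop:dual}
Every admissible family is of the form $\nu^\psi$ for a unique
$\psi\in\Hom(\Omega^{d+r}_{X_E},\Omega^d_{X_E/E})$.
\end{prop}

This implies Theorem \ref{thm:0}. Indeed, uniqueness shows that $\Phi\theta$
is surjective. Existence shows that $\ker(\Phi\theta)\subset R\subset\ker\theta$,
so that $\Phi$ is injective.

We prove the proposition by projecting to affine space, where we use the
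next lemma. We say that a function $\lambda:E\to E$ has {\em level}
$N\ge1$ if $\sum_{s\in E}v_s(f)\lambda(s)=0$ for all $f\in E(t)^\times$ with
$f\equiv1\bmod N\infty$. For $z\in E^h$ and $I\subset\{1,\dots,h\}$ put
$dz_I=\bigwedge_{i\in I}dz_i\in\Omega_E^{|I|}$.

\begin{lem}\label{lem:poly}
Let $\mu:E^h\to E$ be a function and let $N\ge1$. Assume that
$s\mapsto\mu(z+sv)$ and $s\mapsto s\mu(z+sv)$ have level $N$ for all
$z\in E^h$ and $v\in\Z^h$. Then there are $E$-linear maps
$\mu_I:\Omega_E^{|I|}\to E[Z_1,\dots,Z_h]$ such that
\[
\mu(z)=\sum_{I\subset\{1,\dots,h\}}\mu_I(dz_I)(z)\quad\text{for all }z\in E^h.
\]
\end{lem}
\begin{proof}
{\em 1st step: one variable.}
Suppose that $\lambda(s)$ and $s\lambda(s)$ have level $N$. By Newton's
identities, the homomorphism
\[
\bigoplus_{s\in E}\Z\to\Z\oplus E^{N-1},\qquad[s]\mapsto(1,s,\dots,s^{N-1})
\]
is surjective, and its kernel consists of the divisors of the functions
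$f\equiv1\bmod N\infty$. Hence there are additive maps
$\ell_j,\ell_j':E\to E$ with
\[
\lambda(s)=\lambda(0)+\sum_{0<j<N}\ell_j(s^j),\qquad
s\lambda(s)=\sum_{0<j<N}\ell'_j(s^j).
\]
Replacing $s$ by its rational multiples and comparing degrees, we get
$s\ell_j(s^j)=\ell'_{j+1}(s^{j+1})$, where $\ell_N'=0$. Equations of this
type are known to characterize derivations (cf.\ \cite{KK}), and we give the
short argument. Polarization yields
\[
\sum_{i=0}^js_i\,\ell_j\Bigl(\prod_{i'\ne i}s_{i'}\Bigr)
=(j+1)\,\ell'_{j+1}(s_0\cdots s_j).
\]
Comparing the tuples $(s,s',1,\dots,1)$ and $(ss',1,\dots,1)$, we find
\[
\ell_j(ss')=s\ell_j(s')+s'\ell_j(s)-ss'\ell_j(1).
\]
So $s\mapsto\ell_j(s)-s\ell_j(1)$ is a derivation. Therefore
\begin{equation}\label{eq:one}
\lambda(s)=A(s)+B(ds)(s),
\end{equation}
where $A$ is a polynomial of degree less than $N$, and $B$ is a linear map
from $\Omega^1_E$ to such polynomials.

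{\em 2nd step: several variables.}
Put $W=(E\oplus\Omega^1_E)^N$ and $\tau(s)=(s^j,s^jds)_{0\le j<N}\in W$.
Extend $\mu$ to a multilinear form on the free vector space
$\bigoplus_{s\in E}E$. By \eqref{eq:one}, this form vanishes in each
variable on the kernel of the linear map $\bigoplus_sE\to W$ induced by
$\tau$. Hence $\mu(z)$ is a linear function of
$\tau(z_1)\otimes\dots\otimes\tau(z_h)$. In other words,
$\mu(z)=\tilde\mu(z;dz_1,\dots,dz_h)$, where
\[
\tilde\mu(z;\xi_1,\dots,\xi_h)=\sum_I\mu_I(\xi_I)(z),\qquad
\xi_I=\bigotimes_{i\in I}\xi_i,
\]
for certain linear maps $\mu_I:(\Omega^1_E)^{\otimes I}\to E[Z_1,\dots,Z_h]$.

{\em 3rd step: the $\mu_I$ are alternating.}
Let $v$ be the sum of the $i$-th and $j$-th basis vectors, with $i\ne j$,
and fix $z\in E^h$ and $s\in E$. Apply \eqref{eq:one} to the restriction of
$\mu$ to the line $z+Ev$. For $q,q'\in\Q$ we get
\[
\tilde\mu\bigl(z+(q+q's)v;\ dz+q'v\,ds\bigr)=A(q+q's)+q'B(ds)(q+q's).
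\]
Both sides are polynomials in $q,q'$ over $E$, so we may substitute
$q=-q's$. The coefficient of $q'^2$ then gives
\[
\sum_{I\supset\{i,j\}}\mu_I(\xi_I)(z)=0,\qquad
\text{where }\xi_i=\xi_j=ds\text{ and }\xi_l=dz_l\text{ for }l\ne i,j.
\]
Translating $z$ by $\Q^h$ does not change the $\xi_l$. So
$\sum_{I\supset\{i,j\}}\mu_I(\xi_I)$ is the zero polynomial. Multiplying the
$z_l$ by independent rational numbers shows that each summand is zero. The
exact forms are an additive group that spans $\Omega^1_E$, so $\mu_I$ is
alternating.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dual}}
Let $U\subset X_E$ be an affine open subset with an \'etale morphism
$\pi=(t_1,\dots,t_d):U\to\A^d_E$. Then
\[
\Omega^{d+r}_U=\bigoplus_{I\subset\{1,\dots,d\}}
\sO_U\,dt_{I^c}\otimes_E\Omega_E^{|I|+r}.
\]
So to give $\psi$ on $U$ is to give linear maps
$\psi_I:\Omega_E^{|I|+r}\to\sO(U)$. At a point $x$ with $\pi(x)=c\in E^d$ we
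use the parameters $u_i=t_i-c_i$, for which $du_i=dt_i-dc_i$. After
adjusting the sign of each $\psi_I$, we have
\begin{equation}\label{eq:local}
\nu_x^\psi(\beta)=\sum_I\psi_I(dc_I\wedge\beta)(x),\qquad c=\pi(x).
\end{equation}

{\em Uniqueness.}
Suppose that $\nu^\psi=0$ on $U$. For any $c\in E^d$, the regular function
$\sum_I\psi_I(dc_I\wedge\beta)$ vanishes on the dense set
$\pi^{-1}(c+\Q^d)$, so it is zero. Multiplying the $c_i$ by independent
rational numbers, we get $\psi_I(dc_I\wedge\beta)=0$ for each $I$. Hence
$\psi=0$. This proves uniqueness on every open subset of $X_E$. Local
solutions therefore glue, and it suffices to construct $\psi$ near a given
point $x_0$.

{\em Existence.}
Let $\nu$ be admissible. By a general linear projection, choose a finite
morphism $\pi:X_E\to\PP^d_E$ that is \'etale at $x_0$, with
$\pi(x_0)\in\A^d$. It is flat. Put $Y=\pi^{-1}(\A^d)$, and let $l_x$ be the
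length at $x$ of the fibre of $\pi$ through $x$. For $g\in\sO(Y)$ define a
function on $E^d\times E^r$ by
\[
\mu_g(c,b)=\sum_{\pi(x)=c}l_x\,g(x)\,\nu_x(db_1\wedge\dots\wedge db_r).
\]
Choose $\rho\ge0$ such that the poles of $g$ are bounded by $\rho$ times the
pull-back of the hyperplane at infinity. We claim that $\mu_g$ satisfies the
assumption of Lemma \ref{lem:poly} with $N=\rho+3$.

Let $z=(c,b)$ and $v=(v',v'')\in\Z^d\times\Z^r$. Pull $\pi$ back along the
morphism $\PP^1\to\PP^d$, $t\mapsto c+tv'$. The result is finite and flat
over $\PP^1$. Let $C_\alpha$ be the normalizations of its irreducible
components, $l_\alpha$ their multiplicities, and $j:C_\alpha\to X_E$ the
natural maps. The cycle of each fibre is the push-forward of the sum of the
fibres of the $C_\alpha$, taken with multiplicities $l_\alpha$
\cite[Lem.~1.7.2, Ex.~1.2.3]{Fu}. There are $\beta_0\in\Omega^r_E$ and
$\beta_1\in\Omega_E^{r-1}$ such that
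\[
d(b_1+sv_1'')\wedge\dots\wedge d(b_r+sv_r'')=\beta_0+ds\wedge\beta_1
\quad\text{for all }s\in E.
\]
Hence, for $i\in\{0,1\}$ and $f\in E(t)^\times$, the sum
$\sum_{s\in E}v_s(f)s^i\mu_g(z+sv)$ equals
\begin{equation}\label{eq:line}
\sum_\alpha l_\alpha\sum_{w\in C_\alpha,\ t(w)\ne\infty}
v_w(f)\,t(w)^i\,g(j(w))\,
\nu_{j(w)}\bigl(\beta_0+d(t(w))\wedge\beta_1\bigr).
\end{equation}
Let $q\in\{0,1\}$, and suppose first that $f\equiv1\bmod(N\infty+(q))$.
Write $\beta_0$ and $\beta_1$ as $E$-linear combinations of products of
logarithmic forms, and use
\[
d(t(w))=(t(w)-q)\dlog(t(w)-q)\quad\text{for }t(w)\ne q.
\]
Then each inner sum in \eqref{eq:line} is a linear combination of sums as in
\eqref{eq:adm}. In these, $\fm$ is the pull-back of $N\infty+(q)$, the
function $a$ is $t^ij^*g$ or $t^i(t-q)j^*g$, and each unit is a constant or
$t-q$. The poles of $a$ are bounded by $(N-1)t^*(\infty)$, so
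\eqref{eq:line} vanishes. By \eqref{eq:factor}, it then vanishes for all
$f\equiv1\bmod N\infty$. This proves the claim.

Lemma \ref{lem:poly} now gives
\[
\mu_g(c,b)=\sum_{I\subset\{1,\dots,d\}}\ \sum_{J\subset\{1,\dots,r\}}
\mu_{I,J}(dc_I\wedge db_J)(c,b).
\]
The left side is invariant under translation of $b$ by $\Q^r$. So we may
evaluate the polynomials on the right at $(c,0)$ instead of $(c,b)$. The
left side is also $\Q$-linear in each $b_j$, so we may discard the terms
with $J\ne\{1,\dots,r\}$. Thus there are linear maps
$\mu_{g,I}:\Omega_E^{|I|+r}\to\sO(\A^d)$ such that
\begin{equation}\label{eq:trace}
\sum_{\pi(x)=c}l_x\,g(x)\,\nu_x(\beta)=\sum_I\mu_{g,I}(dc_I\wedge\beta)(c)
\quad\text{for all }c\in E^d,\ \beta\in\Omega^r_E.
\end{equation}

Finally, let $U\subset Y$ be an affine neighbourhood of $x_0$ on which $\pi$
is \'etale. The diagonal copy of $U$ is open and closed in
$U\times_{\A^d}Y$. Write its idempotent as $\sum_ig_i'\otimes g_i$ with
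$g_i'\in\sO(U)$ and $g_i\in\sO(Y)$. For $x\in U(E)$ and $c=\pi(x)$ we have
$l_x=1$, and therefore
\[
\nu_x(\beta)=\sum_ig_i'(x)\sum_{\pi(x')=c}l_{x'}\,g_i(x')\,\nu_{x'}(\beta).
\]
By \eqref{eq:trace}, this has the form \eqref{eq:local} with
$\psi_I=\sum_ig_i'\,\pi^*\mu_{g_i,I}$. This proves
Proposition \ref{prop:dual}, and with it Theorem \ref{thm:0}.
\qed

\section{End of the proof}\label{sect:end}

\subsection{Proof of Theorem \ref{thm:main}}
Part (1) is contained in Theorem \ref{thm:p}. Let $p=0$. By choosing a
closed point in each component of $X$, we find a morphism
$\CH(\Spec k_X)\to\CH(X)$ whose composite with the push-forward is
multiplication by a positive integer. The functor $T(\G_a,-)(L)$ is additive
and takes values in $\Q$-vector spaces. Hence $T(\G_a,\CH(X)^0)(L)$ is the
kernel of
\[
T(\G_a,\CH(X))(L)\to T(\G_a,\CH(\Spec k_X))(L).
\]
By Theorem \ref{thm:0}, this map is $\kappa_L$ followed by the trace
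isomorphism $H^d(X_L,\Omega^d_{X_L/L})\cong k_X\otimes_kL$, as one checks on
the symbols $a\otimes x$ over $\bar L$. Thus
\begin{equation}\label{eq:ker}
T(\G_a,\CH(X)^0)(L)\cong\ker\kappa_L .
\end{equation}
In particular, \eqref{eq:vanish} for $n=0$ implies that $\kappa_L$ is
injective.

Conversely, suppose that $\kappa_L$ is injective, and let $L'/L$ be finite.
Then $\kappa_{L'}=\kappa_L\otimes_LL'$ is injective. We apply \eqref{eq:ker}
to $X_{L'}$ over the base field $L'$. By \S\ref{sect:K}(iii), every symbol
$a\otimes\zeta\otimes\ul m$ over $L'$ with $\zeta\in\CH(X)^0(L')$ vanishes.
Now \eqref{eq:vanish} follows from \S\ref{sect:K}(i).

It remains to prove the last assertion. The sheaf $\Omega^d_{X_L}$ has a
finite filtration with graded pieces
$\Omega^{d-i}_{X_L/L}\otimes_L\Omega^i_L$. The functor $H^d(X_L,-)$ is right
exact, and $H^d(X,\Omega^{d-i}_{X/k})$ is dual to $H^0(X,\Omega^i_{X/k})$.
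So $\kappa_L$ is injective if $H^0(X,\Omega^i_{X/k})=0$ for
$0<i\le{\rm trdeg}(L/\Q)$. On the other hand, $\kappa_L$ is the composite of
the surjection
\[
H^d(X_L,\Omega^d_{X_L})\to H^d(X_L,\Omega^d_{X_L/k})
=\bigoplus_{i\ge0}H^0(X,\Omega^i_{X/k})^\vee\otimes_k\Omega^i_{L/k}
\]
with the projection onto the summand $i=0$. So $\kappa_L$ is not injective
if $H^0(X,\Omega^i_{X/k})\ne0$ for some $i$ with $0<i\le{\rm trdeg}(L/k)$.
\qed

\subsection{Proof of Corollary \ref{cor:kahn}}
For $p>0$ the vanishing follows from Theorem \ref{thm:p}(2) and (3). For
$p=0$ the non-vanishing was shown in \S\ref{sect:counter}.
\qed

\end{document}
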